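# Finiteness of adjoint rigid covers without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sengupta proved that a uniruled variety with a big and nef divisor has only finitely many adjoint rigid covers with the same Fujita invariant. His proof uses Birkar's boundedness of Fano varieties, the ACC for log canonical thresholds, and the minimal model program. We give a short proof that uses none of these. Its main inputs are Kawamata–Viehweg vanishing and Fujita's approximation theorem.

## 1. Introduction

For a big and nef $\mathbb Q$-divisor $L$ on a smooth projective variety $X$, the Fujita invariant is
$$a(X,L)=\min\{t\in\mathbb R : K_X+tL \text{ is pseudo-effective}\}.$$
A *cover* of $X$ is a generically finite surjective morphism $f:Y\to X$ of projective varieties. The invariants below are computed on a resolution, so we always take $Y$ smooth.

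**Theorem** (Sengupta [Sen, Theorem 1.1]). *Let $X$ be a smooth projective uniruled variety over an algebraically closed field of characteristic $0$, and let $L$ be a big and nef $\mathbb Q$-divisor on $X$. Up to birational equivalence over $X$, there are only finitely many covers $f:Y\to X$ with*
$$a(Y,f^*L)=a(X,L)\qquad\text{and}\qquad \kappa\big(K_Y+a(Y,f^*L)f^*L\big)=0.$$

**Previous work.** Lehmann and Tanimoto [LT17] conjectured this and proved it for surfaces and for certain Fano threefolds. Sengupta's proof has two parts.

1. He bounds $\deg f$ by running a minimal model program [BCHM] and applying Birkar's solution of the BAB conjecture [Bir].
2. He shows that every branch divisor has larger Fujita invariant than $X$, using further minimal model programs and the ACC theorem [HMX]. Such subvarieties lie in a proper closed set by [HJ] and [LTT]. For big and nef $L$, this uses BAB again.

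The later treatments [LT19] and [LST] also rely on BAB and on Sengupta's control of the branch locus. I know of no earlier proof that avoids BAB.

**What is new.** We prove the full theorem from textbook results. We use no minimal models, no non-vanishing or rationality theorem, no boundedness theorem for Fano varieties, and nothing about Fujita invariants of subvarieties.

One volume estimate, Proposition 4, is proved directly. It supplies the non-vanishing we need, and it bounds both the degree of $f$ and the degree of its branch divisor. A single application of vanishing then shows that branch divisors cannot move.

**Sources of the ideas.** The strategy for the volume estimate is McKernan's [McK]: large volume gives a fibration with fibres of bounded degree, and two such fibres contradict Kollár–Shokurov connectedness. McKernan builds the fibration from log canonical centres. We obtain it in one step from the gap and differentiation arguments of Ein–Küchle–Lazarsfeld [EKL]. Nakamaye [Nak] and Hwang–Keum [HK] used those arguments to produce fibrations, and Ambro–Ito [AI] study the base loci we use. The final reduction to étale covers is Sengupta's.

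## 2. Setup and standard tools

We may work over $\mathbb C$. Indeed, countably many inequivalent covers are defined over a countable algebraically closed field. The hypotheses and birational equivalence are unaffected by extensions of algebraically closed fields.

Put $n=\dim X$. Since $X$ is uniruled, $a(X,L)>0$, and **we replace $L$ by $a(X,L)L$**. So $L$ is now a positive real multiple of a big and nef $\mathbb Q$-divisor, and $K_X+L$ is pseudo-effective. As in [Sen],
$$\kappa(D)=\limsup_m \frac{\log h^0(\lfloor mD\rfloor)}{\log m}.$$
We write $D\sim_{\mathbb Q}D'$ if $D-D'$ is a rational multiple of a principal divisor. We often omit pullbacks from the notation. The ramification divisor of a cover is $R=K_Y-f^*K_X\ge0$.

A **rigid cover** $(Y,E)$ is a cover with $\kappa(K_Y+L)=0$, together with an effective $\mathbb R$-divisor $E\sim_{\mathbb Q}K_Y+L$. Every cover in the theorem admits such an $E$. For any choice of $E$,
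$$h^0(Y,P)=1\quad\text{for every effective integral divisor $P$ supported on }E. \tag{1}$$
Otherwise the powers of a non-constant function with poles on $E$ would give $\kappa(K_Y+L)\geq1$.

Rigid covers can be transported between birational models. If $\mu:Y'\to Y$ is a birational morphism of covers, then
$$E\mapsto E'=\mu^*E+K_{Y'/Y}$$
is a bijection between the effective divisors $\sim_{\mathbb Q}K_Y+L$ and those $\sim_{\mathbb Q}K_{Y'}+L$. Its inverse is $\mu_*$.

Besides resolution of singularities and basic facts on Hilbert schemes and étale covers, we use the following results on a smooth projective $n$-fold $Y$.

* **Vanishing** ([Laz, §9.1.C]; [Fuj, Chapter 3] for real coefficients). Let $P\equiv K_Y+\Delta+N$ be an integral divisor. Suppose $N$ is a big and nef $\mathbb R$-divisor, and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^1(Y,P)=0$.
* **Multiplicities** [Laz, 9.3.2 and 9.5.13]. For a $\mathbb Q$-divisor $D\geq 0$, the non-klt locus of $(Y,D)$ contains $\{\operatorname{mult}D\ge n\}$ and is contained in $\{\operatorname{mult}D\ge1\}$.
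* **Fujita approximation** [Laz, 11.4.11]. Let $P$ be big. Let $\nu_m$ be the number of points outside the base locus in which $n$ general members of $|mP|$ meet. Then $\operatorname{vol}(P)=\limsup\nu_m/m^n$.

We also use an elementary fact: an intersection number of nef classes does not decrease when a factor $N$ is replaced by a nef class $N'$ with $N'-N$ effective.

The first lemma is the Kollár–Shokurov connectedness theorem in our setting, with its usual proof.

**Lemma 1.** *Let $(Y,E)$ be a rigid cover. Let $D,G\ge0$ be $\mathbb Q$-divisors such that $G$ is supported on $E$ and $L-D+G$ is big and nef. Then all points $y\notin\operatorname{Supp}E$ with $\operatorname{mult}_yD\ge n$ lie in one connected component of $\{\operatorname{mult}D\ge1\}$.*

*Proof.* Let $\mu:Y'\to Y$ be a log resolution of $D+E$, and put
$$\Theta=\mu^*(D-G)-E'=(\mu^*D-K_{Y'/Y})-\mu^*(G+E).$$
Write $-\lfloor\Theta\rfloor=P-Q$, where $P,Q\ge0$ have no common component. Then $P$ is supported on $E'$, so $h^0(P)=1$. Also
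$$P-Q\equiv K_{Y'}+\{\Theta\}+\mu^*(L-D+G),$$
so $H^1(P-Q)=0$. Hence $h^0(\mathcal O_Q(P))\le1$.

The canonical section of $P$ is non-zero on every connected component of $Q$. Therefore $Q$ is connected or empty. The set $\mu(Q)$ lies in the non-klt locus of $(Y,D)$ and agrees with it outside $E$. The multiplicity bounds now give the claim. ∎

The second lemma is the standard resolution of a bounded family.

**Lemma 2.** *Let $M$ be a projective variety with a very ample divisor $H_M$, and let $\delta>0$. There is an integer $c\geq1$ with the following property. The subvarieties of $M$ of degree at most $\delta$ are parametrized by finitely many locally closed subvarieties $T_i\subset\operatorname{Hilb}(M)$. Over each $T_i$ there is a smooth projective family $\mathcal W_i\to T_i$, with a morphism $e:\mathcal W_i\to M$ and a relatively very ample divisor $N$, such that:*

* *the fibre $W$ over $[V]$ is a resolution of $V$ via $e$;*
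* *$(c\,e^*H_M-N)|_W$ is linearly equivalent to an effective divisor.*

*Proof.* These subvarieties form a subscheme of finite type of the Hilbert scheme. Over an irreducible component, with its reduced structure, resolve the universal family and choose $N$. Choose $c$ by Kodaira's lemma on the generic fibre. All the assertions hold over a dense open subset of the base. Conclude by Noetherian induction. ∎

## 3. Large volume gives a fibration

Let $A$ be a nef $\mathbb Q$-divisor on a smooth projective $n$-fold $Y$. For $y\in Y$, an integer $t\geq1$, and $m$ with $mA$ integral, set
$$\Lambda_m(y,t)=\{D\in|mA|:\operatorname{mult}_yD\ge mt\},\qquad \operatorname{Bs}(y,t)=\bigcap_m\operatorname{Bs}\Lambda_m(y,t).$$
The closed set $\operatorname{Bs}(y,t)$ contains $y$ and increases with $t$. It equals $\operatorname{Bs}\Lambda_m(y,t)$ for sufficiently divisible $m$. If $t^n<A^n$, counting conditions shows that it is not all of $Y$.

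**Lemma 3.** *Let $t_0,\dots,t_n$ be positive integers with $t_{j+1}\ge2t_j$ and $t_n^n<A^n$. Then there are an index $j<n$ and a dominant rational map $g:Y\dashrightarrow Z$, with $\dim Z>0$, such that the following holds. For very general $y\in Y$, the closure $V$ of the fibre through $y$ satisfies:*

*(a) $V$ is an irreducible component of $\operatorname{Bs}(y,t_{j+1})$;*

*(b) $A^k\cdot V\le(2t_j)^n$, where $k=\dim V$.*

*Proof.* For each $m$ and $t$, the sections defining $\Lambda_m(y,t)$ form a subbundle of $H^0(mA)\otimes\mathcal O_Y$ over a dense open set of points $y$. Taking common zeros, we get a closed set $\mathcal B_t\subset Y\times Y$ whose fibre over a very general point $y$ of the first factor is $\operatorname{Bs}(y,t)$. Discard the components that do not dominate the first factor. Then the sets $\mathcal B_t$ increase with $t$ and contain the diagonal.

Choose irreducible components $\mathcal V_j$ of $\mathcal B_{t_j}$ with
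$$\text{diagonal}\subset\mathcal V_0\subset\dots\subset\mathcal V_n\subsetneq Y\times Y.$$
These $n+1$ varieties have dimensions between $n$ and $2n-1$. So $\mathcal V_j=\mathcal V_{j+1}$ for some $j$. Call this variety $\mathcal V$, and put $t=t_j$ and $k=\dim\mathcal V-n<n$.

*Step 1: differentiation.* We claim that, for very general $y$,
$$\Lambda_m(y,2t)\subset\Lambda_m(z,t)\quad\text{for all } m \text{ and all } z\in\mathcal V_y. \tag{2}$$

Take a section defining a member of $\Lambda_m(y,2t)$. Extend it to a local section $\sigma(y',x)$ of the subbundle above, with $y'$ near $y$. Then $\sigma$ vanishes to order at least $2mt$ along the diagonal.

A partial derivative of $\sigma$ in $y'$ of order at most $mt$ is again a family of sections of $mA$. It vanishes to order at least $mt$ along the diagonal. So it vanishes on $\mathcal B_t$, and hence on $\mathcal V$.

The second projection $\mathcal V\to Y$ is dominant, because $\mathcal V$ contains the diagonal. So at a general point of $\mathcal V$, the $y'$-directions span the normal space of $\mathcal V$. If $\sigma$ had order $r\le mt$ along $\mathcal V$, some $r$-th derivative in these directions would be non-zero there. Thus $\sigma$ has order greater than $mt$ at the general point of $\mathcal V$, and hence at all its points. Restricting to $y'=y$ gives (2).

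*Step 2: the fibration.* For very general $y$, every component of $\mathcal V_y$ has dimension $k$ and is a component of $\operatorname{Bs}(y,t_{j+1})$. Every component of $\mathcal V_y$ also passes through $y$, since monodromy permutes these components transitively and fixes the diagonal section.

Let $V$ be one of them, and let $z$ be a very general point of $V$. Since $V$ contains $y$, the point $z$ is also very general in $Y$. By (2),
$$\mathcal V_z\subset \operatorname{Bs}(z,t)\subset\operatorname{Bs}(y,2t)\subset\operatorname{Bs}(y,t_{j+1}).$$
The last set coincides with $V$ near $z$. All components of $\mathcal V_z$ pass through $z$ and have dimension $k$, so $\mathcal V_z=V$. In particular the general fibre of $\mathcal V\to Y$ is irreducible, and $\mathcal V_y=V=\mathcal V_z$.

Let $g$ be the rational map $y\mapsto[\mathcal V_y]\in\operatorname{Hilb}(Y)$, and let $Z$ be the closure of its image. The fibre of $g$ through $y$ contains the very general points of $V$. It is contained in $V$, because $x\in\mathcal V_x$ for all $x$. So its closure is $V$. This proves (a), and $\dim Z=n-k>0$.

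*Step 3: the degree.* Take $m$ sufficiently divisible. Since $t\le 2t\le t_{j+1}$, the variety $V$ is a component of the base locus of $\Lambda_m(y,2t)$.

Intersect $n$ general members of this system one at a time. After each step, discard the components that lie in the base locus. As $A$ is nef, discarding cannot increase the degree with respect to $mA$.

Nothing discarded before step $n-k$ contains $V$, because $V$ is a component of the base locus. At step $n-k$ we discard $V$, and by (2) it occurs with multiplicity at least $(mt)^{n-k}$. So the number $\nu_m$ of intersection points outside the base locus satisfies
$$\nu_m\le m^n\big(A^n-t^{n-k}A^k\cdot V\big).$$
Fujita approximation on the blow-up of $y$, together with counting conditions, gives
$$\limsup\nu_m/m^n\ge A^n-(2t)^n.$$
Comparing the two inequalities proves (b). ∎

## 4. The volume estimate

**Proposition 4.** *Let $H$ be a very ample divisor on $X$. There is a constant $C=C(X,L,H)$ with the following property. Let $(Y,E)$ be a rigid cover, and let $G\ge0$ be a $\mathbb Q$-divisor supported on $E$. Suppose that $A=H+G$ is nef and that $|\lfloor A\rfloor|$ separates the points of a general fibre of $f$. Then*
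$$A\cdot H^{n-1}\le A^n\le C.$$

The separation hypothesis is automatic when $f$ is birational.

*Proof.* The first inequality holds because $A$ and $H$ are nef and $A-H\geq0$.

*Step 1: the constants.* By Kodaira's lemma, there are an effective divisor $\Gamma$ on $X$ and a real number $\beta>0$ with $H+\Gamma\equiv\beta L$. Fix $\gamma>0$ such that $\gamma H-\Gamma$ is ample.

Let $M=X\times\mathbb P^1$ and $H_M=H\boxtimes\mathcal O(1)$. Let $c(t)$ be the constant of Lemma 2 for $\delta=(4t)^n$, and put $b(t)=(4t\,c(t))^n$. Set $t_0=1$ and choose integers
$$t_{j+1}>\max\big\{2t_j,\ \ 2n\beta,\ \ n\big(1+(2+2\gamma)\,b(t_j)\big)\big\}. \tag{3}$$
We show that $C=t_n^n$ works.

Suppose that $A^n>C$. Take $j$, $g$, $V$, $k$ from Lemma 3, and write
$$t=t_j,\qquad \tau=t_{j+1},\qquad c=c(t),\qquad b=b(t).$$
Below we freely blow up $Y$ and pull back $A$ and $G$. This preserves (a) and (b).

*Step 2: a model with bounded fibres.* A general pencil in $|\lfloor A\rfloor|$ gives a map $u:Y\dashrightarrow\mathbb P^1$ that separates the points of a general fibre of $f$. After blowing up, $(f,u):Y\to M$ is a morphism, birational onto its image. Moreover $2A-H_M$ is $\mathbb Q$-linearly equivalent to an effective divisor.

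A very general fibre $V$ is not contained in that divisor. So $V$ maps birationally onto a subvariety of $M$ of degree
$$H_M^k\cdot V\le2^kA^k\cdot V\le(4t)^n.$$

Shrink $Z$ so that it is smooth and these subvarieties define a morphism from $Z$ to one of the $T_i$ of Lemma 2. Pulling back $\mathcal W_i$ gives a smooth projective morphism
$$h:Y^\circ\to Z,$$
where $Y^\circ$ is birational to $Y$ over $M\times Z$.

Choose a smooth projective compactification $Y_0\supset Y^\circ$ on which the map to $X$ extends. After blowing up $Y$, there is a birational morphism $\mu:Y\to Y_0$. Then $(Y_0,\mu_*E)$ is a rigid cover. Put $A_0=\mu_*A=H+\mu_*G$.

*Step 3: multiplicities along the fibres.* Let $W$ be any fibre of $h$, let $w\in W$, and let $D_0\sim_{\mathbb Q}A_0$ be effective. We claim that
$$\operatorname{mult}_wD_0\le b\ \text{ if }W\not\subset \operatorname{Supp}D_0,\qquad \operatorname{mult}_w\Gamma\le\gamma b\ \text{ if }W\not\subset\operatorname{Supp}\Gamma. \tag{4}$$

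This is trivial if $k=0$, so assume $k\ge1$. The divisor $N$ of Lemma 2 is very ample on $W$. Hence the two multiplicities are at most $A_0|_W\cdot N^{k-1}$ and $\Gamma|_W\cdot N^{k-1}$ respectively.

These intersection numbers do not depend on the fibre. So we may compute them on a very general $W$, which is the birational image of a very general $V$. On $V$ the class $2cA-\mu^*N$ is effective. Therefore
$$A_0|_W\cdot N^{k-1}=A|_V\cdot(\mu^*N)^{k-1}\le(2c)^{k-1}A^k\cdot V\le b,$$
and
$$\Gamma|_W\cdot N^{k-1}\le\gamma H|_W\cdot N^{k-1}\le\gamma A_0|_W\cdot N^{k-1}\le\gamma b.$$
This proves (4).

*Step 4: two fibres.* Choose a very general point $y_2\in Y^\circ$. Since $\tau^n<A^n$, there is an effective $D_2\sim_{\mathbb Q}A_0$ with $\operatorname{mult}_{y_2}D_2\ge\tau$.

Next choose a very general point $y_1\in Y^\circ$ outside $\operatorname{Supp}(D_2+\Gamma)$, with $h(y_1)\ne h(y_2)$. Let $W_1$ be the fibre through $y_1$. Let $\Lambda=\mu_*\Lambda_m(y_1,\tau)$, with $m$ sufficiently divisible. By (a), $W_1$ is a component of $\operatorname{Bs}\Lambda$.

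Let $D_1\sim_{\mathbb Q}A_0$ be the sum of $r$ general members of $\Lambda$, divided by $rm$. A fibre $W\not\subset\operatorname{Bs}\Lambda$ is contained in at most $n$ of these members, and (4) applies to the others. The multiplicities of all members of $\Lambda$ are bounded independently of $r$. So for $r$ large, $D_1$ has multiplicity at most $b+1$ at every point of every such fibre.

Now put
$$D=\frac n\tau\,(D_1+D_2+2\Gamma).$$
Then $\operatorname{mult}_{y_i}D\ge n$ for $i=1,2$. By (3), the class
$$L-D+\frac{2n}{\tau}\mu_*G\equiv\Big(1-\frac{2n\beta}\tau\Big)L$$
is big and nef. By Lemma 1, the points $y_1$ and $y_2$ lie in the same connected component of $\Sigma=\{\operatorname{mult}D\ge1\}$.

Let $O\subset Y^\circ$ be the complement of $\operatorname{Supp}(D_2+\Gamma)$ and of the components of $\operatorname{Bs}\Lambda$ other than $W_1$. The open set $O$ meets $W_1$, so $h^{-1}(h(O))$ is an open neighbourhood of $W_1$.

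Let $W\neq W_1$ be a fibre in this neighbourhood. It is contained in neither $\operatorname{Bs}\Lambda$ nor $\operatorname{Supp}(D_2+\Gamma)$. By (4) and (3), every $w\in W$ satisfies
$$\operatorname{mult}_wD\le\frac n\tau\big((b+1)+b+2\gamma b\big)<1.$$
Thus $\Sigma\cap W_1$ is open and closed in $\Sigma$. It contains $y_1$ but not $y_2$, a contradiction. ∎

## 5. Proof of the theorem

We show that there are finitely many covers with $\kappa(K_Y+L)=0$, up to birational equivalence. We may assume there is at least one.

**Step 1: $K_X+L\sim_{\mathbb Q}E_X$ for some $E_X\ge0$.**

Fix one rigid cover $(Y,E)$ and a very ample divisor $H$ on $Y$. Let $C$ be the constant of Proposition 4 with $(Y,f^*L,H)$ in place of $(X,L,H)$.

The class $E-R\equiv f^*(K_X+L)$ is pseudo-effective, so $H+l(E-R)$ is big for every integer $l>0$. Hence for some $m>0$ there is a rational section $s$ of $mH$ with
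$$\operatorname{div}(s)\ge ml(R-E).$$

Pass to a smooth birational model on which the zero divisor $D^+$ and the polar divisor $D^-$ of $s$ are disjoint. The divisor $D^-$ is supported on the preimage of $E$. The divisor
$$A=H+D^-/m\sim_{\mathbb Q}D^+/m$$
is nef, because no curve lies in both $D^+$ and $D^-$. Proposition 4 gives
$$C\ge A\cdot H^{n-1}=\tfrac1mD^+\cdot H^{n-1}\ge l\,(R-E)^+\cdot H^{n-1},$$
where $(R-E)^+$ is the positive part of $R-E$.

Since $l$ is arbitrary, $E\ge R$. So we may take $E_X=f_*(E-R)/\deg f$.

Fix this $E_X$. From now on, for every cover with $\kappa(K_Y+L)=0$, we use the divisor
$$E=f^*E_X+R.$$

**Step 2: the degrees of $f$ and of $f_*R$ are bounded.**

Fix a very ample divisor $H_0$ on $X$ such that $H=K_X+(n+2)H_0$ is very ample. On a rigid cover, consider the linear system
$$|H+R|=|K_Y+(n+2)H_0|.$$
After blowing up $Y$, its moving part $A$ is free. Since $|H|$ is free, the fixed part is at most $R$. So $A=H+G$ with $0\le G\le R$.

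Let $F\subset Y$ be the smooth irreducible curve cut out by $n-1$ general members of $f^*|H_0|$. Applying adjunction and vanishing at each cut shows that
$$H^0\big(Y,K_Y+(n+2)H_0\big)\to H^0(F,K_F+3H_0)$$
is surjective. The divisor $K_F+3H_0|_F$ is very ample, since $\deg(3H_0|_F)\ge3$.

Therefore $|A|$ separates the points of a general fibre of $f$. Also the fixed part $R-G$ misses $F$, so $f_*(R-G)=0$. With $C=C(X,L,H)$, Proposition 4 gives
$$(\deg f)\,H^n+f_*R\cdot H^{n-1}=A\cdot H^{n-1}\le C, \tag{5}$$
where the left side is computed on $X$.

**Step 3: there are finitely many branch divisors.**

Call a prime divisor $B\subset X$ a *branch divisor* if it is a component of $f_*R$ for some rigid cover. By (5), branch divisors have degree at most $C$.

Suppose there are infinitely many. Apply Lemma 2 with $M=X$. Branch divisors are then dense in some smooth, locally closed, positive-dimensional subvariety $T$ of one of the $T_i$. The map $e:\mathcal W_i|_T\to X$ is dominant.

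By generic smoothness, we can choose a branch divisor $[B]\in T$ with $B\not\subset\operatorname{Supp}E_X$ such that $e$ is submersive at a general point $w$ of the fibre $W$ over $[B]$. Restrict the family to a general smooth curve in $T$ through $[B]$. The total space then has dimension $n$, and $e$ is étale at $w$. The normal bundle of $W$ is trivial, so the Jacobian of $e$ restricts to a non-zero section of $K_W-e^*K_X$.

Take a rigid cover and a component $S$ of $R$ with $f(S)=B$. After blowing up, $E$ has simple normal crossing support. The dominant generically finite map $S\dashrightarrow W$ is defined in codimension one. Pulling back our section gives a non-zero section of
$$K_S-f^*K_X|_S=(R+S)|_S.$$
We have $\lceil E\rceil=R+\lceil f^*E_X\rceil$, and $S$ is not a component of $f^*E_X$. Therefore
$$H^0\big(S,(\lceil E\rceil+S)|_S\big)\ne0.$$

On the other hand, $\lceil E\rceil\equiv K_Y+(\lceil E\rceil-E)+L$, so $H^1(Y,\lceil E\rceil)=0$. The restriction sequence for $S$ now gives
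$$h^0(Y,\lceil E\rceil+S)>h^0(Y,\lceil E\rceil)=1.$$
This contradicts (1), because $S$ is a component of $E$.

**Step 4: conclusion.**

Let $X^\circ\subset X$ be the complement of the finitely many branch divisors. For any rigid cover $Y$, the normalization of $X^\circ$ in $\mathbb C(Y)$ is unramified in codimension one. By purity of the branch locus, it is finite étale over $X^\circ$. By (5), its degree is at most $C$.

The group $\pi_1(X^\circ)$ is finitely generated, so it has finitely many subgroups of index at most $C$. Hence there are only finitely many possibilities for the extension $\mathbb C(Y)/\mathbb C(X)$. ∎
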